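\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\RR}{\mathbb{R}}

\title{Correcting publication bias without a selection model\\ in multivariate and network meta-analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corrections for publication bias usually restrict the way in which publication depends on the results, or require external data. We show that multiple outcomes can remove both requirements. The published studies may be chosen by any rule that sees the primary estimates and the standard errors of all studies, provided that some auxiliary outcomes play no further part in the choice. With one primary outcome and varying study sizes, the entire random-effects distribution is identified if and only if the primary effect is not independent of a known linear adjustment of the auxiliary effects. Under normality, a single auxiliary outcome generically suffices for any number of primary outcomes. A method of moments gives confidence regions that have at least nominal coverage for every number of studies and every selection rule. If the outcomes are sufficiently related and any fixed fraction of the $N$ studies is published, however unfavourably chosen, these regions shrink at rate $N^{-1/2}$ for normal effects. For arbitrary bounded effects they attain the minimax rate, which we show is $N^{-1/2}\exp\{\Theta(\log N/\log\log N)\}$. For networks of two-arm trials we give an exact condition for identification in terms of spanning trees.
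\end{abstract}

\section{Introduction}

A meta-analysis pools the studies that have been published, and publication often depends on what a study found. Multivariate meta-analysis, which models several outcomes jointly, was developed largely to gain precision, but the gain is frequently small. Jackson \emph{et al.} (2018) extended it to networks of treatments and found no gain in their example. They pointed instead to possible protection against reporting bias, following Kirkham \emph{et al.} (2012). Here we ask how much protection multiple outcomes can give. The answer is that they can remove the bias completely, under selection so general that no univariate method is even consistent.

Many corrections for publication bias have been proposed. Selection models make publication depend on the $p$-value (Hedges, 1992; Dear and Begg, 1992) or on a latent normal variable (Copas and Shi, 2000), and have been extended to networks (Mavridis \emph{et al.}, 2013). Under weaker assumptions, Copas and Jackson (2004) bound the bias but do not remove it. Andrews and Kasy (2019) prove nonparametric identification in two settings: when publication depends only on the $z$-statistic, and when studies have unselected replications that estimate exactly the same effect. Ma \emph{et al.} (2024) allow arbitrary selection probabilities that are bounded away from zero, and find that a normal mean can then be estimated only at a logarithmic rate.

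The work closest to ours uses a `shadow' variable, which is related to the selected quantity but does not itself affect selection (Tang \emph{et al.}, 2003; d'Haultfoeuille, 2010). Those methods use the distribution of the shadow variable before selection, which the published studies do not provide. Kasumi \emph{et al.} (2026) bring the idea to publication bias by taking this distribution from an external source. We need no external source, no replications, and no knowledge of how many studies were suppressed. Publication probabilities may be zero, so that the literature may consist entirely of significant results. We use instead the fact that studies differ in size and have normal errors with known covariance.

The rest of the paper is arranged as follows. Section 2 shows why one outcome is not enough. Section 3 gives the multivariate model and determines when it is identified. Section 4 gives the estimation method, its rate, a matching lower bound and the extension to networks. Section 5 is a worked example and section 6 is a discussion. The longer proofs are in the supplementary materials.

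\section{A univariate model with unrestricted selection}

Suppose that study $i$ produces an estimate $Y_i\sim N(\theta_i,1/t_i)$, where the precisions $t_i$ are known and bounded. Let $f_b$ be the $N(b,1/t_i)$ density. In one literature every $\theta_i$ is zero and a study is published with probability $\min\{1,f_b(Y_i)/f_0(Y_i)\}$. In another every $\theta_i$ equals $b$ and the probability is $\min\{1,f_0(Y_i)/f_b(Y_i)\}$. In both, published estimates have the sub-density $\min(f_0,f_b)$, so no analysis can tell the two apart.

The probability of publication is $2\Phi(-|b|\sqrt{t_i}/2)$, which is close to one for small $b$. Suppressing any fixed fraction of the studies therefore prevents consistent estimation. This is so even if there is no heterogeneity and a registry lists every study that was conducted.

\section{A multivariate model with unrestricted selection}

\subsection{The model}

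There are $N$ independent and identically distributed studies, each with $p=q+r$ outcomes. Study $i$ gives estimates $Y_i\in\RR^q$ for the \emph{primary} outcomes and $Z_i\in\RR^r$ for the \emph{auxiliary} outcomes. Its true effects are $(\theta_i,\zeta_i)$, and
\begin{equation}\label{model}
(Y_i,Z_i)\mid \theta_i,\zeta_i,R_i,t_i\ \sim\ N\{(\theta_i,\zeta_i),S_i\},\qquad S_i=R_i/t_i,\qquad (\theta_i,\zeta_i)\sim G .
\end{equation}
Here $t_i>0$ is the size of the study and $R_i$ is its positive definite covariance matrix per unit of size. As is usual, $(R_i,t_i)$ is independent of the true effects and $S_i$ is known for published studies. The distribution $G$ is unknown. The target is its mean $\delta=(\mu,\nu)$, where $\mu=\E\theta$ and $\nu=\E\zeta$.

Let $\mathcal Y$ be the $\sigma$-field generated by $(Y_i,R_i,t_i)$, $i=1,\dots,N$, together with any further randomness that is independent of the studies. Our only assumption about selection is that
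\begin{equation}\label{selection}
\text{the set $\mathcal P$ of published studies is $\mathcal Y$-measurable.}
\end{equation}
The rule may differ between studies, need not be monotone, and may compare one study with another. It may be operated by an adversary who knows $G$ and has seen every primary result. The analyst sees $(Y_i,Z_i,S_i)$ for $i\in\mathcal P$ only, and does not know $N$.

\subsection{What selection leaves unchanged}

Partition $R_i$ into primary and auxiliary blocks and define
\[
A_i=R_{i,11}^{-1},\quad B_i=R_{i,21}A_i,\quad T_i=t_iA_i,\quad x_i=T_iY_i,\quad \xi_i=(x_i,T_i,B_i).
\]
Thus $T_i$ is the within-study precision of $Y_i$, and $B_i$ is the within-study regression coefficient of $Z_i$ on $Y_i$. The \emph{adjusted} auxiliary estimate and effect are
\[
W_i=Z_i-B_iY_i,\qquad \omega_i=\zeta_i-B_i\theta_i .
\]
For a candidate random-effects distribution $H$, and $\xi=(x,T,B)$, put
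\[
F_H(\xi)=\int e^{x^\top\theta-\theta^\top T\theta/2}\,dH,\qquad
m_H(\xi)=\frac1{F_H(\xi)}\int(\zeta-B\theta)\,e^{x^\top\theta-\theta^\top T\theta/2}\,dH,
\]
where $m_H$ is used only when $H$ has a finite mean.

\begin{lemma}\label{cond}
Given $\mathcal Y$, the studies are independent, $(\theta_i,\zeta_i)$ has distribution proportional to $\exp(x_i^\top\theta-\theta^\top T_i\theta/2)\,dG$, and $W_i=\omega_i+e_i$. The error $e_i$ is independent of the true effects and is $N(0,S_{i,22}-B_iS_{i,12})$. In particular $\E(W_i\mid\mathcal Y)=m_G(\xi_i)$ when $G$ has a finite mean.
\end{lemma}

\begin{proof}
Given $(R_i,t_i)$ and the true effects, $e_i=W_i-\omega_i$ is jointly normal with $Y_i$, is uncorrelated with it, and has the stated distribution. The rest is Bayes' theorem applied to independent studies.
\end{proof}

By (\ref{selection}), these conditional distributions also apply to the published studies. This invariance of regressions under selection is classical (Lawley, 1943). The difficulty is that selection may distort the distribution of $Y_i$ arbitrarily, and a regression on $Y_i$ appears to say nothing about the mean of $Y_i$.

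To see why it does, take $q=r=1$ and a common $R$ with $A=1$. Write $s=1/t$, let $f(y,s)$ be the density of $Y$ before selection, and let $m(y,s)=\E(W\mid Y=y,s)$. Both $f$ and $mf$ are normal convolutions, so both satisfy the heat equation $\partial_s=\frac12\partial_y^2$. Comparing the two equations gives
\begin{equation}\label{pde}
\partial_y\log f=\frac{\partial_s m-\frac12\partial_y^2m}{\partial_y m}
\end{equation}
wherever $\partial_ym\ne0$. The right-hand side is unaffected by selection, and the left-hand side determines the distribution of all results, published or not. This relation underlies Chesher's (1991) approximation to the effect of measurement error on a regression. We use it in the opposite direction.

\subsection{Model identification}

Fix a common $R$, and a set $\mathcal T$ of study sizes that has a limit point in $(0,\infty)$. A \emph{selection function} is any measurable $\pi(y,t)\in[0,1]$ that, for each $t\in\mathcal T$, is positive on a set of $y$ of positive Lebesgue measure. The \emph{published distribution} at size $t$ is the distribution of $(Y,Z)$ reweighted by $\pi(y,t)$ and normalised. We call $G$ \emph{identified} if no other distribution, combined with any selection function, gives the same published distributions for all $t\in\mathcal T$. The competing distributions are unrestricted, even when $G$ is normal.

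We say that $G$ \emph{splits} if there is a nonzero subspace $V$ of $\RR^q$ such that the projection of $A^{1/2}\theta$ on $V$ is independent of the pair formed by its projection on $V^\perp$ and $\omega$. When second moments exist, put
\begin{equation}\label{obs}
\Sigma=\Var(\theta),\qquad C=\Cov(\omega,\theta),\qquad
\mathcal O=\begin{pmatrix}C\\ CA\Sigma\\ \vdots\\ C(A\Sigma)^{q-1}\end{pmatrix}.
\end{equation}

\begin{theorem}\label{ident}
The following statements hold for every selection function.
\begin{enumerate}
\item[(a)] If $G$ splits, it is not identified.
\item[(b)] If $q=1$, then $G$ is identified if and only if $\theta$ and $\omega$ are not independent.
\item[(c)] If $G$ is normal, then $G$ is identified if and only if it does not split, which holds if and only if $\mathcal O$ has rank $q$.
\item[(d)] For any $q$, $G$ is identified if $\E|\theta|<\infty$ and no $v\ne0$ makes $\E(v^\top\theta\mid\omega)$ constant. This holds in particular if $C$ has rank $q$.
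\end{enumerate}
\end{theorem}

Part (b) requires no moments, density or smoothness. In the bivariate normal model it says that the primary effects must be heterogeneous and that the between-study regression slope must differ from the within-study slope. In part (c), $\mathcal O$ generically has rank $q$ even when $r=1$. One auxiliary outcome then identifies the joint distribution of any number of arbitrarily selected outcomes. For non-normal $G$ with $q\ge2$, failure to split is not sufficient; the supplementary materials give an example.

Variation in the within-study correlations is a second source of identification. It needs neither heterogeneity nor variation in precision.

\begin{proposition}\label{corr}
Suppose that two kinds of study have the same $T$ and coefficients $B_1,B_2$, where $B_1-B_2$ has rank $q$. Among distributions $G$ with a finite mean, their two published distributions determine $\delta$ and the distribution of $\theta$, whatever the two selection functions.
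\end{proposition}

\begin{proof}
Let $f$ be the common density of $Y$ before selection. Tweedie's formula (Efron, 2011) states that $\E(\theta\mid y)=y+T^{-1}\nabla\log f(y)$. For studies of kind $j$, Lemma \ref{cond} therefore gives
\[
\E(Z\mid y)=\E(\zeta\mid y)-B_jT^{-1}\nabla\log f(y).
\]
Each of these regressions is real analytic and known on a set of positive measure, so it is known everywhere. Their difference gives $\nabla\log f$, and hence $f$, the distribution of $\theta$, $\E(\zeta\mid y)$ and $\nu$.
\end{proof}

\section{Multivariate estimation: a conditional method of moments}

We consider two classes $\mathcal G$ of random-effects distributions, for a given $M>0$. The \emph{bounded class} consists of all distributions on the ball of radius $M$ in $\RR^p$. The \emph{normal class} consists of all normal distributions whose mean has length at most $M$ and whose covariance matrix has operator norm at most $M^2$. We write $\delta_H$ for the mean of $H$.

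\subsection{A $Q$ statistic that is unaffected by selection}

Retain the $n=\lceil|\mathcal P|/2\rceil$ published studies with the smallest $|Y_i|$. This device keeps the retained estimates in a bounded set without a tuning constant. For a retained study and $H\in\mathcal G$, define the residual
\[
\psi_i(H)=a_i(H)\{W_i-m_H(\xi_i)\}.
\]
For the normal class we take $a_i(H)=1$ and $K=2q+1$. For the bounded class we take
\[
a_i(H)=\int k_i(\theta)\,dH,\qquad k_i(\theta)=\exp\{-(Y_i-\theta)^\top T_i(Y_i-\theta)/2\},
\]
and let $K$ be the least integer $K\ge3$ with $K!\ge n$. In this case
\[
\psi_i(H)=\int(W_i-\zeta+B_i\theta)\,k_i(\theta)\,dH,
\]
which is linear in $H$.

Let $\Psi(H)$ be the $n\times r$ matrix with rows $\psi_i(H)^\top$. Let $\Pi$ be the hat matrix of the least squares regression on all polynomials of degree at most $K$ in the entries of $\xi_i$, and let $J$ be its rank. Define
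\[
Q(H)=\mathrm{tr}\{\Psi(H)^\top\Pi\Psi(H)\},\qquad
\sigma^2=\max_i\{M^2(1+\|B_i\|)^2+\|S_i\|\},
\]
where the maximum is over the retained studies and the norms are operator norms.

The estimate $\hat\delta$ is the mean of a minimiser of $Q$ over $\mathcal G$. A measurable minimiser exists because $\mathcal G$ is weakly compact and $Q$ is continuous. The confidence region is
\begin{equation}\label{region}
\mathcal C=\big\{\delta_H:\ H\in\mathcal G,\ \ Q(H)\le\sigma^2\{2rJ+4\log(1/\alpha)\}\big\}.
\end{equation}
If nothing is published we take $\mathcal C$ to be the whole ball. For the bounded class $Q$ is a convex quadratic function of $H$, so the confidence limits for any linear combination of $\delta$ solve convex programmes. Optimising over all mixing distributions that fit the data is a familiar construction in empirical Bayes inference (Ignatiadis and Wager, 2022).

\subsection{Coverage and precision}

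Coverage needs no further assumptions. Precision needs variation in the study sizes and a quantitative form of identification.

\begin{enumerate}
\item[(V)] The $R_i$ lie in a compact set $\mathcal R$ of positive definite matrices. Given $R_i$, the size $t_i$ has a uniformly bounded density on a fixed interval $[t_-,t_+]\subset(0,\infty)$.
\item[(I)] There is $\gamma>0$ such that, for every $R\in\mathcal R$ and $v\in\RR^q$, we have $|Cv|\ge\gamma|v|$ for the bounded class, or $|\mathcal Ov|\ge\gamma|v|$ for the normal class.
\end{enumerate}
Both conditions describe the studies that were conducted. Neither restricts the selection.

\begin{theorem}\label{upper}
Assume (\ref{model}) and (\ref{selection}), and let $G\in\mathcal G$.
\begin{enumerate}
\item[(a)] For every $N$ and every selection rule, $\Pr(\delta\in\mathcal C\mid\mathcal Y)\ge1-\alpha$.
\item[(b)] Suppose that (V) and (I) hold, and let $0<\eta\le1$ and $N\ge3$. For every selection rule,
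\[
\E\big[\{|\hat\delta-\delta|+\mathrm{diam}\,\mathcal C\}\,1\{|\mathcal P|\ge\eta N\}\big]\le
\begin{cases}
cN^{-1/2}&\text{(normal class)},\\[3pt]
N^{-1/2}\exp\Big(\dfrac{c\log N}{\log\log N}\Big)&\text{(bounded class)}.
\end{cases}
\]
The constant $c$ depends only on $q,r,M,\alpha,\gamma,\eta$ and the quantities in (V).
\end{enumerate}
\end{theorem}

The procedure does not use $N$, $\eta$ or $\gamma$. An adversary who suppresses 99\% of the studies, after seeing all their primary results, changes only the constant $c$. When identification is weak or absent the region is wide, but it remains valid.

\subsection{The rate cannot be improved}

The rate for the normal class is that of a regular parametric problem with no selection. For the bounded class the extra factor is unavoidable, even when the selection rule is known.

\begin{theorem}\label{lower}
Let $q=r=1$, $R_i=I$, $t_i\in[t_-,t_+]$ and $\gamma\le M^2/8$. Suppose that study $i$ is published exactly when $Y_i>\ell(t_i)$, for a known bounded function $\ell$. There is $c>0$ such that, for all large $N$, every estimator $\tilde\mu$ satisfies
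\[
\sup_G\E|\tilde\mu-\mu|\ge N^{-1/2}\exp\Big(\frac{c\log N}{\log\log N}\Big).
\]
The supremum is over the members of the bounded class that satisfy (I). The same bound holds for the largest expected length of any interval whose coverage is at least $3/4$ for all these $G$.
\end{theorem}

The choice $\ell(t)=1.96/\sqrt t$ publishes only significant positive results. For any $\eta<1$, a sufficiently negative $\ell$ publishes at least $\eta N$ studies except with exponentially small probability. Theorems \ref{upper} and \ref{lower} therefore determine the minimax rate, apart from the constant in the exponent.

\subsection{Networks of treatments}

In the model of Jackson \emph{et al.} (2018), studies of design $d$, that is, studies comparing a given set of treatments, have mean $\beta_d=X_{(d)}\delta+\Omega_d$. Here $\delta$ contains the basic parameters, $X_{(d)}$ is a known design matrix and $\Omega_d$ represents inconsistency. Conditionally on the $\Omega_d$, each design is an instance of (\ref{model}), with $Y_i$ stacking the primary outcomes for all contrasts in the study. Selection may depend on primary results from other designs, since these count as independent randomness in $\mathcal Y$.

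Theorem \ref{upper} thus gives valid regions for the $\beta_d$, allowing multi-arm studies and a different random-effects distribution for each design. Under consistency, $\delta$ is a linear function of the $\beta_d$ from any collection of designs that connects the treatments, and inherits their rates. Under inconsistency the target has to be the $\beta_d$, because the selection rule could suppress whole designs.

A network can also supply the necessary variation when no design is replicated. Consider a consistent network of two-arm trials with fixed sizes $t_i$, a common $R$ and one auxiliary outcome, so that $p=q+1$. Suppose that the random effects are normal with a common known covariance matrix, for which $\mathcal O$ has rank $q$. Trial $i$ compares treatments $u_i$ and $v_i$ and has mean $\delta_{v_i}-\delta_{u_i}\in\RR^p$, where the vector for the reference treatment is zero. Define
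\[
b(t)^\top=B+tC(I+tA\Sigma)^{-1}A,\qquad h(t)^\top=(-b(t)^\top,1).
\]
As in Lemma \ref{cond}, given $\mathcal Y$ the variables $Z_i-b(t_i)^\top Y_i$ are independent and normal, with known variances and with means
\begin{equation}\label{linear}
h(t_i)^\top(\delta_{v_i}-\delta_{u_i}).
\end{equation}
Regard treatments as vertices and trials as edges.

\begin{theorem}\label{trees}
For almost every $(t_1,\dots,t_N)$, a set of trials gives the linear model (\ref{linear}) full column rank if and only if it contains $p$ edge-disjoint spanning trees.

Whenever $\mathcal P$ contains such trees, the weighted least squares estimator of $\delta$ is exactly normal given $\mathcal Y$, with mean $\delta$ and the usual covariance matrix, for every selection rule.

If a set of trials does not contain such trees, then two different values of $\delta$ give the same distribution of published data, under suitable rules that publish each of these trials with positive probability and no others.
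\end{theorem}

For example, with two outcomes and four treatments, one published trial of each of the six comparisons is enough. The rank argument is the one used for generic frameworks in rigidity theory (Whiteley, 1988).

\section{Example}

We use a numerical example in which everything can be calculated directly. Take $q=r=1$ and $R=I$. Let the true effects be normal, with known unit variances and known correlation $0.8$. The regression of $Z$ on $Y$ in studies of size $t$ is
\[
\E(Z\mid Y=y)=\nu+b(t)(y-\mu),\qquad b(t)=\frac{0.8\,t}{1+t}.
\]
Small and large studies have different slopes, and \emph{their regression lines cross at $(\mu,\nu)$}. Selection on $Y$ moves the published points along these lines but cannot move the lines.

Suppose that 50 published studies have $t=1$ and 50 have $t=9$. The slopes are $0.40$ and $0.72$, and the residual variances are $1.680$ and $0.535$. If $\bar a_t$ is the average of $Z_i-b(t)Y_i$ over studies of size $t$, then
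\[
\hat\mu=(\bar a_1-\bar a_9)/0.32
\]
is exactly unbiased and normal, with standard error $0.66$, under every selection rule.

Now let $\mu=0$ and suppose that only significant positive results are published. The published estimates have means $2.61$ and $1.30$ in the two groups. The conventional univariate random-effects estimate then has mean $1.76$ and a nominal standard error of $0.12$, so its interval essentially never covers $\mu$. The corrected interval has exact coverage and is about five and a half times as wide.

\section{Discussion}

Multiple outcomes may add little precision to a meta-analysis, but they change what can be identified. Under unrestricted selection on the primary results, one outcome gives no consistent estimator. An auxiliary outcome that satisfies (I) gives the parametric rate for normal effects, and nearly that rate for arbitrary bounded effects.

The assumptions that remain are substantial. The auxiliary outcomes must not influence publication, or their own reporting, once the primary results and standard errors are given. Routinely reported secondary outcomes and prognostic summaries are natural candidates, but this needs justification in each application. The within-study distributions must be normal with known covariance matrices, including the correlations. True effects must be independent of study size before selection, although Proposition \ref{corr} compares only studies of equal primary precision and so does not need this. An empty region (\ref{region}) is a level $\alpha$ rejection of the model.

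Our results are theoretical, and we have not evaluated the method on real data. The constants in Theorem \ref{upper} are not optimised, and the example shows that dispensing with a selection model is costly. The nonparametric method is therefore likely to be informative only for large collections of studies. For unbounded non-normal effects we have proved identification but no rate.

\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Andrews, I. and Kasy, M. (2019). Identification of and correction for publication bias. \emph{American Economic Review} \textbf{109}, 2766--2794.

Brudnyi, Yu. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. \emph{Mathematics of the USSR-Izvestiya} \textbf{7}, 345--356.

Chesher, A. (1991). The effect of measurement error. \emph{Biometrika} \textbf{78}, 451--462.

Copas, J. and Jackson, D. (2004). A bound for publication bias based on the fraction of unpublished studies. \emph{Biometrics} \textbf{60}, 146--153.

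Copas, J. and Shi, J. Q. (2000). Meta-analysis, funnel plots and sensitivity analysis. \emph{Biostatistics} \textbf{1}, 247--262.

Dear, K. B. G. and Begg, C. B. (1992). An approach for assessing publication bias prior to performing a meta-analysis. \emph{Statistical Science} \textbf{7}, 237--245.

Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer, New York.

d'Haultfoeuille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} \textbf{154}, 1--15.

Efron, B. (2011). Tweedie's formula and selection bias. \emph{Journal of the American Statistical Association} \textbf{106}, 1602--1614.

Hedges, L. V. (1992). Modeling publication selection effects in meta-analysis. \emph{Statistical Science} \textbf{7}, 246--255.

Ignatiadis, N. and Wager, S. (2022). Confidence intervals for nonparametric empirical Bayes analysis. \emph{Journal of the American Statistical Association} \textbf{117}, 1149--1166.

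Jackson, D., Bujkiewicz, S., Law, M., Riley, R. D. and White, I. R. (2018). A matrix-based method of moments for fitting multivariate network meta-analysis models with multiple outcomes and random inconsistency effects. \emph{Biometrics} \textbf{74}, 548--556. arXiv:1705.09112.

Kasumi, D., Nakano, R. and Hoshino, T. (2026). External anchors reveal target-population effects hidden by published clinical-trial evidence. arXiv:2607.04327.

Kirkham, J. J., Riley, R. D. and Williamson, P. R. (2012). A multivariate meta-analysis approach for reducing the impact of outcome reporting bias in systematic reviews. \emph{Statistics in Medicine} \textbf{31}, 2179--2195.

Lawley, D. N. (1943). A note on Karl Pearson's selection formulae. \emph{Proceedings of the Royal Society of Edinburgh A} \textbf{62}, 28--30.

Ma, T., Verchand, K. A., Berrett, T. B., Wang, T. and Samworth, R. J. (2024). Estimation beyond missing (completely) at random. arXiv:2410.10704.

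Mavridis, D., Sutton, A., Cipriani, A. and Salanti, G. (2013). A fully Bayesian application of the Copas selection model for publication bias extended to network meta-analysis. \emph{Statistics in Medicine} \textbf{32}, 51--66.

Tang, G., Little, R. J. A. and Raghunathan, T. E. (2003). Analysis of multivariate missing data with nonignorable nonresponse. \emph{Biometrika} \textbf{90}, 747--764.

Whiteley, W. (1988). The union of matroids and the rigidity of frameworks. \emph{SIAM Journal on Discrete Mathematics} \textbf{1}, 237--255.

\endgroup

\newpage
\section*{Supplementary Materials}

Throughout, $c$ is a positive constant that may change from line to line.

\subsection*{Model identification: proof of Theorem \ref{ident}}

Replacing $(Y,\theta)$ by $(A^{1/2}Y,A^{1/2}\theta)$ multiplies $\mathcal O$ on the right by $A^{1/2}$, so we may take $A=I$. We regard $G$ as the distribution of $(\theta,\omega)$.

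\subsubsection*{Part (a)}

If $G$ splits along $V$, the density of $(Y,W)$ is the product of the density $f_V$ of the projection of $Y$ on $V$ and the density of the remaining coordinates. Form $H$ by replacing the distribution of the projection of $\theta$ on $V$ with an equal mixture of itself and a different distribution. The new factor satisfies $\tilde f_V\ge f_V/2$. Hence $\pi f_V/(2\tilde f_V)$ is a selection function, and with $H$ it reproduces the published distributions.

\subsubsection*{An orthogonality relation}

Suppose that $H$ gives the same published distributions as $G$. For $u\in\RR^r$ let
\[
F_{G,u}(x,t)=\int e^{\mathrm iu^\top\omega+x^\top\theta-t|\theta|^2/2}\,dG,
\]
and define $F_{H,u}$ similarly. These functions are holomorphic for $x\in\mathbb C^q$ and $\mathrm{Re}\,t>0$, because the integrand is locally uniformly bounded.

For $t\in\mathcal T$, the conditional distributions of $W$ given $Y=y$ under $G$ and $H$ agree on a set of $y$ of positive measure. Take characteristic functions and cancel the factor due to the normal error in Lemma \ref{cond}. With $x=ty$ this gives
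\begin{equation}\label{cross}
F_{G,u}F_{H,0}=F_{H,u}F_{G,0}.
\end{equation}
By analyticity in $x$, and then in $t$, equation (\ref{cross}) holds for all $x$ and all $t>0$.

For real $x$ put $w=F_{H,0}/F_{G,0}$ and $g_u=F_{G,u}/F_{G,0}$, so that $wg_u=F_{H,u}/F_{G,0}$. Every $F_{G,u}$ and $F_{H,u}$ is annihilated by $\partial_t+\frac12\nabla^2$, where $\nabla$ acts on $x$ and $\nabla^2$ is the Laplacian. Hence $w$, $g_u$ and $wg_u$ are all annihilated by
\[
\mathcal L=\partial_t+\tfrac12\nabla^2+(\nabla\log F_{G,0})^\top\nabla .
\]
Since $\mathcal L(wg_u)=w\mathcal Lg_u+g_u\mathcal Lw+(\nabla w)^\top\nabla g_u$, we obtain
\begin{equation}\label{orth}
(\nabla w)^\top\nabla g_u=0\qquad\text{for all }u,\ x\text{ and }t>0 .
\end{equation}

It is enough to show that $\nabla w\equiv0$. For then $F_{H,u}(\cdot,1)=cF_{G,u}(\cdot,1)$ for all $u$, with a single constant $c$. At imaginary $x$ these are the Fourier transforms of $e^{-|\theta|^2/2}dH$ and $ce^{-|\theta|^2/2}dG$. Thus $H=cG$, and so $H=G$.

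\subsubsection*{Part (b)}

When $q=1$, (\ref{orth}) is a product of two analytic functions. Either $\partial_xw\equiv0$, or $\partial_xg_u\equiv0$ for every $u$. In the second case $F_{G,u}(\cdot,1)=c_uF_{G,0}(\cdot,1)$. Uniqueness of Fourier transforms then gives $\E(e^{\mathrm iu^\top\omega}\mid\theta)=c_u$ almost surely, so $\theta$ and $\omega$ are independent. The converse is part (a).

\subsubsection*{Part (c)}

Write $\Gamma=(I+t\Sigma)^{-1}$. For normal $G$, the Hessian of $\log F_{G,0}$ is $\Sigma\Gamma$, and $\nabla g_u=\mathrm ig_u\Gamma C^\top u$ with $g_u\ne0$. So (\ref{orth}) gives $C\Gamma\nabla w=0$.

Differentiating $\mathcal Lw=0$ in $x$ gives $\mathcal L\nabla w=-\Sigma\Gamma\nabla w$. Also $\partial_t\Gamma=-\Sigma\Gamma^2$. Therefore
\[
\mathcal L(C\Sigma^j\Gamma^{j+1}\nabla w)=-(j+2)\,C\Sigma^{j+1}\Gamma^{j+2}\nabla w ,
\]
and by induction $C(\Sigma\Gamma)^j\Gamma\nabla w=0$ for all $j\ge0$. The map $\lambda\mapsto\lambda/(1+t\lambda)$ is injective on $[0,\infty)$, so each $\Sigma^j\Gamma^{-1}$ is a polynomial in $\Sigma\Gamma$. Hence $\mathcal O\nabla w=0$. If $\mathcal O$ has rank $q$ then $G$ is identified, and by (a) it does not split.

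If $\mathcal O$ has smaller rank, its null space $V$ is annihilated by $C$ and, by the Cayley--Hamilton theorem, is invariant under $\Sigma$. The projection of $\theta$ on $V$ is then uncorrelated with $\omega$ and with the projection on $V^\perp$. Thus $G$ splits.

\subsubsection*{Part (d)}

As $t\downarrow0$, dominated convergence gives
\[
\nabla g_u(0,t)\to\E\{(\theta-\mu)e^{\mathrm iu^\top\omega}\}.
\]
A real vector $v$ that is orthogonal to all these limits has $\E(v^\top\theta\mid\omega)=v^\top\mu$, and so is zero. Hence finitely many of their real and imaginary parts span $\RR^q$. The same is true of the $\nabla g_u(x,t)$ on an open set of $(x,t)$. By (\ref{orth}), $\nabla w$ vanishes on this set, and therefore everywhere. \qed

\subsubsection*{A distribution that neither splits nor is identified}

Let $q=2$ and $r=1$. Let $\Sigma_j$ be $\mathrm{diag}(1,2)$ rotated through the angle $j\pi/4$. Let $\omega$ be $0$ or $1$ with equal probability. Given these two values, let $\theta$ be centred normal with covariance $\Sigma_0$ or $\Sigma_1$ under $G$, and $\Sigma_3$ or $\Sigma_2$ under $H$.

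The matrices $\Lambda_j=(\Sigma_j+I/t)^{-1}$ have equal determinants and satisfy $\Lambda_0+\Lambda_2=\Lambda_1+\Lambda_3$. The odds of $\omega=1$ given $Y$ are therefore the same under $G$ and $H$. As in part (a), $(G+H)/2$ reproduces the published distributions of $G$. However, $G$ does not split, because $\Sigma_0\ne\Sigma_1$ and these matrices share no eigenvector.

\subsection*{Coverage: proof of Theorem \ref{upper}(a)}

Condition on $\mathcal Y$. This fixes the retained studies, $\Pi$, $J$, $\sigma$ and the weights $a_i(G)\in(0,1]$. By Lemma \ref{cond}, the vectors $U_i=W_i-m_G(\xi_i)$ are independent with mean zero. Moreover
\[
\E(e^{v^\top U_i}\mid\mathcal Y)\le e^{\sigma^2|v|^2/2}.
\]
For the bounded class this follows from Hoeffding's lemma and $|\omega_i|\le M(1+\|B_i\|)$. For the normal class it follows because conditioning does not increase a normal variance.

Stack the $\psi_i(G)=a_i(G)U_i$ into a vector $\psi$, and let $\Pi_r=\Pi\otimes I_r$, a projection of rank $rJ$. If $X$ is an independent standard normal vector, then, still conditionally on $\mathcal Y$,
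\[
\E e^{Q(G)/(4\sigma^2)}=\E e^{X^\top\Pi_r\psi/(\sqrt2\sigma)}\le\E e^{|\Pi_rX|^2/4}=2^{rJ/2}.
\]
By Markov's inequality, $G$ satisfies the constraint in (\ref{region}) with conditional probability at least $1-\alpha$. \qed

\subsection*{Precision: proof of Theorem \ref{upper}(b)}

The proof has three steps. First we show that no selection rule can hide a polynomial. Next we show that a small $Q(H)$ makes a certain polynomial small. Finally we read $\delta_H-\delta$ from its coefficients.

Let $\bar K$ be the value of $K$ at $n=N$, so that $K\le\bar K$. For the bounded class $\bar K\le c\log N/\log\log N$. In this section $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle$ are the unnormalised Euclidean norm and inner product of arrays indexed by the retained studies. For an $\RR^r$-valued polynomial $P$ in $\xi$, let $[P]_R$ be the largest absolute coefficient of the polynomial $(x,t)\mapsto P(x,tA,B)$, and let $[P]=\min_{R\in\mathcal R}[P]_R$.

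\subsubsection*{Selection cannot hide a polynomial}

\begin{lemma}\label{remez}
There are constants $y_0,c$ and an event in $\mathcal Y$ of probability at least $1-ce^{-N/c}$ on which the following holds whenever $|\mathcal P|\ge\eta N$. Every retained study has $|Y_i|\le y_0$, and every polynomial $P$ of degree at most $\bar K$ satisfies
\[
[P]\le c^{\bar K}N^{-1/2}\|P\|_n .
\]
\end{lemma}

\begin{proof}
Choose $y_0$ so that $\Pr(|Y|>y_0)\le\eta/8$ throughout the class. By Hoeffding's inequality, except with exponentially small probability at most $\eta N/4$ studies have $|Y_i|>y_0$. None of these is then retained.

Given $R$, the pair $(x,t)$ has a uniformly bounded density, by (V) and the normal error in $Y$. When $|Y|\le y_0$ it lies in a fixed cube $\mathcal K\supset[-1,1]^{q+1}$. Let $g$ be a real polynomial of degree at most $k$ in $q+1$ variables. The inequality of Brudnyi and Ganzburg (1973) states that, for measurable $E\subset\mathcal K$,
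\[
\sup_{\mathcal K}|g|\le\{4(q+1)\,\mathrm{vol}(\mathcal K)/\mathrm{vol}(E)\}^k\sup_E|g| .
\]
Also, every coefficient of $g$ is at most $(1+\sqrt2)^{k(q+1)}\sup_{\mathcal K}|g|$ in absolute value. To see this, apply in each variable Bernstein's bound $\sup_{|z|\le1}|g|\le(1+\sqrt2)^k\sup_{[-1,1]}|g|$, and then use Cauchy's estimate.

Apply these two inequalities to the coordinate of $P$ that has the largest coefficient, with $E$ a sublevel set. For a sufficiently large constant $c_1$, the volume of
\[
\{(x,t)\in\mathcal K:\ |P(x,tA,B)|<c_1^{-\bar K}[P]_R\}
\]
is below any prescribed positive constant, uniformly in $P$ and $R$. We may therefore fix $c_1$ so that, for every $P$,
\begin{equation}\label{small}
\Pr\{|Y|\le y_0,\ |P(\xi)|<c_1^{-\bar K}[P]\}\le\eta/8 .
\end{equation}

Each event in (\ref{small}) is the intersection of a fixed set with the positivity set of a polynomial in $\xi$ of degree at most $2\bar K$. The Vapnik--Chervonenkis dimension $v$ of this family is at most the dimension of that polynomial space, which is bounded by a constant times a power of $\log N$. The probability that some event in the family has an empirical frequency exceeding its probability by more than $\varepsilon$ is at most $8(N+1)^ve^{-N\varepsilon^2/32}$ (Devroye \emph{et al.}, 1996, chapters 12 and 13).

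Take $\varepsilon=\eta/8$. Except with probability $ce^{-N/c}$, every event in (\ref{small}) contains at most $\eta N/4$ of the $N$ studies. At least $\eta N/2$ studies are retained, so at least $\eta N/4$ retained studies have $|P(\xi_i)|\ge c_1^{-\bar K}[P]$.
\end{proof}

For the remainder of the proof we work on this event and assume that $|\mathcal P|\ge\eta N$.

\subsubsection*{A small $Q(H)$ gives a small polynomial}

For each $H\in\mathcal G$ we can write
\begin{equation}\label{decomp}
\psi_i(H)=a_i(H)U_i+\rho_iD(\xi_i),\qquad c^{-1}\le\rho_i\le c,
\end{equation}
where $D$ is within $c^K/n$ of a polynomial $P$ of degree at most $K$ at every retained $\xi_i$. We verify this for the two classes in turn.

For the bounded class, let $(\theta,\zeta)\sim G$ and $(\tilde\theta,\tilde\zeta)\sim H$ be independent, with adjusted effects $\omega$ and $\tilde\omega$. Take $\rho_i=\exp(-Y_i^\top T_iY_i/2)/F_G(\xi_i)$ and $D=F_GF_H(m_G-m_H)$, so that
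\begin{equation}\label{D}
D(\xi)=\E\big[(\omega-\tilde\omega)\exp\{x^\top(\theta+\tilde\theta)-\tfrac12\theta^\top T\theta-\tfrac12\tilde\theta^\top T\tilde\theta\}\big].
\end{equation}
Obtain $P$ by truncating the exponential series after the power $K-1$. The exponent is bounded and linear in $(x,T)$, and $\omega-\tilde\omega$ is bounded and affine in $B$. So $P$ has degree at most $K$, and its error is at most $c^K/K!\le c^K/n$.

For the normal class, with a subscript $H$ denoting moments under $H$,
\begin{equation}\label{mnormal}
m_H(\xi)=\E_H\omega+C_H(I+T\Sigma_H)^{-1}(x-T\mu_H).
\end{equation}
Let $d_H=\det(I+T\Sigma_H)$, which lies in $[1,c]$. Then $d_H$ and $d_Hm_H$ are polynomials in $\xi$ of degrees at most $q$ and $q+1$. Take $\rho=1/(d_Gd_H)$ and $P=D=d_Gd_H(m_G-m_H)$, which has degree at most $2q+1$.

Next we bound the noise uniformly in $H$. Let
\[
\Delta=\sup_{H\in\mathcal G}\|\Pi\{a(H)U\}\|_n,
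\]
where products of arrays are taken study by study. For fixed weights $b_i$, independence gives
\[
\E\{\|\Pi(bU)\|_n^2\mid\mathcal Y\}=\sum_i\Pi_{ii}\,b_i^2\,\E(|U_i|^2\mid\mathcal Y)\le r\sigma^2J\max_ib_i^2 .
\]
For the normal class this shows that $\E(\Delta\mid\mathcal Y)\le c\sqrt J$. For the bounded class, expand $k_i(\theta)=\sum_jb_{ij}\theta^j$ over multi-indices $j$. Cauchy's estimate on the polydisc of radius $2M$ gives $|b_{ij}|\le c(2M)^{-|j|}$, while $|\int\theta^jdH|\le M^{|j|}$. Hence
\[
\E(\Delta\mid\mathcal Y)\le\sum_jM^{|j|}\,\E\{\|\Pi(b_{\cdot j}U)\|_n\mid\mathcal Y\}\le c\sqrt J\sum_j2^{-|j|}\le c\sqrt J .
\]

Since $\Pi P=P$, equation (\ref{decomp}) gives
\begin{align*}
c^{-1}\|P\|_n^2\le\langle P,\rho P\rangle
&=\langle P,\Pi\Psi(H)\rangle-\langle P,\Pi\{a(H)U\}\rangle+\langle P,\rho(P-D)\rangle\\
&\le\|P\|_n\{Q(H)^{1/2}+\Delta+c^K\}.
\end{align*}
By Lemma \ref{remez}, for all $H\in\mathcal G$ simultaneously,
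\begin{equation}\label{coef}
[P]\le c^{\bar K}N^{-1/2}\{Q(H)^{1/2}+\Delta+1\}.
\end{equation}

\subsubsection*{The coefficients determine the mean}

We claim that $|\delta_H-\delta|\le c[P]$. Fix an $R$ that attains the minimum in $[P]$, and put $T=tA$.

For the bounded class $K\ge3$, so the coefficients of $1$, $x_j$, $x_jx_l$ and $t$ in $P$ are those of (\ref{D}). Hence the expected product of $\omega-\tilde\omega$ with each of
\[
1,\qquad(\theta+\tilde\theta)^\top,\qquad(\theta+\tilde\theta)^\top A(\theta+\tilde\theta),\qquad\theta^\top A\theta+\tilde\theta^\top A\tilde\theta
\]
has norm at most $c[P]$. The variable $(\theta-\mu)^\top A(\tilde\theta-\mu)$ is a linear combination of these with bounded coefficients. By independence and $\E(\theta-\mu)=0$,
\[
\E\{(\omega-\tilde\omega)(\theta-\mu)^\top A(\tilde\theta-\mu)\}=CA(\mu_H-\mu).
\]
Condition (I) now gives $|\mu_H-\mu|\le c[P]$. Together with $|\E\omega-\E\tilde\omega|\le c[P]$, this proves the claim.

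For the normal class, substitute $x=tA\mu_H$. By (\ref{mnormal}), as power series in $t$,
\[
\frac{P}{d_Gd_H}=\E_G\omega-\E_H\omega+\sum_{j\ge0}(-1)^jt^{j+1}C(A\Sigma)^jA(\mu_H-\mu).
\]
The numerator on the left has coefficients bounded by $c[P]$. The denominator has bounded coefficients and constant term one. So the coefficients of $t^0,\dots,t^q$ on the right are bounded by $c[P]$. This bounds $\E_G\omega-\E_H\omega$ and $\mathcal OA(\mu_H-\mu)$, and (I) again proves the claim.

\subsubsection*{Completing the proof}

Every $H$ that contributes to $\mathcal C$ has $Q(H)\le cJ$. A minimiser of $Q$ has $Q\le Q(G)\le\Delta^2$. Also $J\le c^{\bar K}$. By (\ref{coef}) and the claim,
\[
\E\{|\hat\delta-\delta|+\mathrm{diam}\,\mathcal C\mid\mathcal Y\}\le c^{\bar K}N^{-1/2}
\]
on the event under consideration. Outside the event of Lemma \ref{remez} the loss is at most $4M$, which contributes at most $ce^{-N/c}$. Substituting the two values of $\bar K$ gives the result. \qed

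\subsection*{The lower bound: proof of Theorem \ref{lower}}

Put $a=M/2$, and choose $y_0\ge0$ with $\ell\ge-y_0$. Let $\phi_t$ be the $N(0,1/t)$ density. We construct a perturbation supported on $[-a,a]$ that imitates a movement of mass far below the publication threshold.

\subsubsection*{The perturbation}

Take $k\ge2$ equally spaced nodes $v_1,\dots,v_k$ from $-a$ to $a$. For $z<-a$, let $\lambda_z$ be the signed measure on these nodes whose weights are the Lagrange basis polynomials evaluated at $z$. It has mass $1$ and first moment $z$. With spacing $d=2a/(k-1)$, its total variation norm satisfies
\[
\|\lambda_z\|_{\mathrm{TV}}\le\sum_{j=0}^{k-1}\frac{(|z|+a)^{k-1}}{d^{k-1}j!\,(k-1-j)!}\le\{e(|z|+a)/a\}^{k-1}.
\]
For a small constant $b>0$, let $z_1=-b\sqrt k$, $z_2=z_1-1$ and $\lambda=\lambda_{z_1}-\lambda_{z_2}$, with $k$ large. Then $\lambda$ has mass $0$ and first moment $1$, and $\|\lambda\|_{\mathrm{TV}}\le(c\sqrt k)^k$.

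Define
\[
g(y)=\int\phi_t(y-v)\,d\lambda(v),\qquad
\|g\|_*^2=\int_{-y_0}^\infty\frac{g(y)^2}{\phi_t(|y|+a)}\,dy .
\]
We claim that $\|g\|_*\le e^{-\kappa k}$ for some $\kappa>0$, for all large $k$ and all $t\in[t_-,t_+]$.

For $y\ge-y_0$ and $v\le a$ we have $|y|+a\le|y-v|+y_0+2a$. Therefore
\begin{equation}\label{ratio}
\phi_t(y-v)/\phi_t(|y|+a)\le ce^{c|y-v|}.
\end{equation}
Let $X$ be standard normal and let $\mathrm{He}_k$ be the $k$th Hermite polynomial. Gaussian hypercontractivity gives $\{\E\,\mathrm{He}_k(X)^4\}^{1/2}\le3^kk!$. By (\ref{ratio}) and the Cauchy--Schwarz inequality, uniformly in $v\le a$,
\[
\|\partial_v^k\phi_t(\cdot-v)\|_*^2\le ct^k\,\E\{\mathrm{He}_k(X)^2e^{c|X|}\}\le c^kk! .
\]
The Hermite--Genocchi form of the interpolation remainder is
\[
\phi_t(y-z)-\int\phi_t(y-v)\,d\lambda_z(v)=\frac{\prod_j(z-v_j)}{k!}\int\partial_v^k\phi_t(y-v)\,d\tau(v),
\]
where $\tau$ is a probability measure on $[z,a]$ that does not depend on $y$. For $z\in\{z_1,z_2\}$ and large $k$, the norm of this remainder is at most $(2b\sqrt k)^kc^k/\sqrt{k!}\le(cb)^k$, where $c$ does not depend on $b$. Fix $b$ so that this is at most $e^{-k}$.

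Finally, (\ref{ratio}) gives
\[
\|\phi_t(\cdot-z)\|_*^2\le c\,\E\big[e^{c|X|}1\{X\ge\sqrt t\,(|z|-y_0)\}\big]\le e^{-t_-b^2k/8}
\]
for large $k$. The claim follows from the triangle inequality.

\subsubsection*{Two indistinguishable distributions}

Take
\[
k=\lfloor\log N/(2\log\log N)\rfloor,\qquad\varepsilon=c_0N^{-1/2}e^{\kappa k},
\]
where $c_0>0$ is small. Then $\varepsilon\|\lambda\|_{\mathrm{TV}}\le N^{-1/4+o(1)}$. With $\bar\lambda=|\lambda|/\|\lambda\|_{\mathrm{TV}}$, both $\bar\lambda\pm\varepsilon\lambda$ are therefore probability measures for large $N$.

Under $G_\pm$, let $(\theta,\zeta)$ equal $(a,a)$ or $(-a,-a)$ with probability $1/4$ each. With the remaining probability $1/2$, let $\zeta=0$ and $\theta\sim\bar\lambda\pm\varepsilon\lambda$. Both distributions belong to the bounded class, and both have $C=a^2/2=M^2/8$. Their values of $\mu$ differ by $\varepsilon$.

Reveal $t_i$, $\zeta_i$, $Z_i$ and $\max(Y_i,-y_0)$ for all $N$ studies. These determine the published data. The two hypotheses differ only in the distribution of $\max(Y_i,-y_0)$ given $t_i$ and $\zeta_i=0$. In that case $Y_i$ has density $f\pm\varepsilon g$, where $f(y)=\int\phi_t(y-v)\,d\bar\lambda(v)\ge\phi_t(|y|+a)$. Since $\int g=0$, the squared Hellinger distance for one study of size $t$ is at most
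\[
c\varepsilon^2\Big\{\int_{-y_0}^\infty\frac{g^2}f+\Big(\int_{-y_0}^\infty g\Big)^2\Big/\int_{-\infty}^{-y_0}f\Big\}\le c\varepsilon^2\|g\|_*^2\le\frac{cc_0^2}{N} .
\]
For small $c_0$, the total variation distance between the two distributions of the whole sample is at most $1/4$.

Any estimator therefore errs by at least $\varepsilon/2$ with probability at least $3/8$ under one of $G_\pm$. Any interval with coverage at least $3/4$ contains both values of $\mu$ with probability at least $1/4$ under $G_+$. Substituting the value of $\varepsilon$ proves both statements. \qed

\subsection*{Networks: proof of Theorem \ref{trees}}

The vectors $h(t)$, $t>0$, span $\RR^p$. Indeed, suppose that $(v,v_0)$ is orthogonal to all of them, so that $b(t)^\top v=v_0$ for all $t$. Expanding at $t=0$ gives $\mathcal OAv=0$. Hence $v=0$, and then $v_0=0$.

Let there be $m+1$ treatments, so that $\delta$ has $pm$ entries. The row of the design matrix for trial $i$ is $E_i\otimes h(t_i)^\top$, where $E_i$ is its row in the incidence matrix with the reference column deleted.

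For any $pm$ trials, the determinant is a multilinear form in the vectors $h(t_i)$. Because the $h(t)$ span $\RR^p$, it vanishes for all sizes if and only if the form is zero. This holds if and only if it vanishes whenever each $h(t_i)$ is replaced by a coordinate vector.

Such a replacement divides the trials into $p$ classes and makes the matrix block diagonal, with one reduced incidence matrix for each class. The determinant is nonzero exactly when every class is a spanning tree. A nonzero rational function of the sizes vanishes only on a null set, and there are finitely many sets of trials. This proves the statement about rank.

The set $\mathcal P$ is $\mathcal Y$-measurable. Given $\mathcal Y$, the published trials therefore form an ordinary normal linear model with known variances, which proves the second statement.

If the rank is deficient, choose two values of $\delta$ that give the same means (\ref{linear}) for the trials in question. They give the same conditional distribution of $Z_i$ given $Y_i$ in each of these trials. Let $f_i$ and $\tilde f_i$ be the corresponding densities of $Y_i$. Publish these trials independently, with probabilities $\min(1,\tilde f_i/f_i)$ under the first value and $\min(1,f_i/\tilde f_i)$ under the second. As in section 2, the published data have the same distribution. \qed

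\end{document}
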